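\documentclass[11pt,onecolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{property}{Property}
\newtheorem{example}{Example}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sI}{\mathsf I}
\newcommand{\bk}{\bar\kappa}

\begin{document}
\title{Exact Asymptotics of the Non-Regular CEO Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the CEO problem with an unlimited number of agents when the support of each observation moves with the source. If the observation density behaves like the $(\kappa-1)$th power of the distance to a moving edge, with $0<\kappa<2$, then the least $r$th power distortion at sum rate $R$ is $(\beta+o(1))(\log R/R)^{r/\kappa}$. We identify $\beta$ as the value of a design problem for Poisson processes. For densities with jumps and squared error, we evaluate $\beta$ in closed form under a mild condition on the overlap of the two edges. A uniform source in uniform noise of the same width has $\beta=27/500$. These results replace the non-matching bounds of Vempaty and Varshney (2015) by an exact limit, and they correct the $1/R^2$ law stated there. Achievability uses selective reporting, scalar quantization, and hashing. The converse reduces arbitrary test channels to Poisson sampling, and the closed form rests on a sharp inequality for two-sided Poisson observations.
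\end{abstract}

\begin{IEEEkeywords}
multiterminal source coding, non-regular estimation, Poisson process, Hellinger distance, copula
\end{IEEEkeywords}

\section{Introduction}
Suppose that a chief executive officer (CEO) must estimate a quantity that her agents see through bounded noise. With many agents, nearly all the information is held by the few whose noise is close to an extreme value. The agents cannot confer, so they do not know who those few are. If the CEO can absorb only $R$ nats per source symbol, which observations should be reported, and how precisely?

Berger, Zhang, and Viswanathan introduced the CEO problem for discrete sources, where the error probability decays exponentially in $R$ \cite{BZV}. In the quadratic Gaussian case the distortion is of order $1/R$ \cite{VB}, and both the sum rate \cite{Oohama98} and the rate region \cite{Oohama05,PTR} are known. Bounds for non-Gaussian sources in Gaussian noise appear in \cite{EG,AKG}.

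The closest work is that of Vempaty and Varshney \cite{VV}, who formulated the non-regular problem. They bounded $\lim R^2D(R)$ above and below by multiples of a squared conditional mutual information $I(Y;U|X)$, minimized over two different classes of test channels, and concluded that the distortion is of order $1/R^2$. Seo and Varshney stated the corresponding order $R^{-r}$ for $r$th power distortion \cite{SV}. The bounds of \cite{VV} do not determine the order, however. The test channel proposed there adds a finitely supported noise to $Y$, and so has $I(Y;U|X)=\infty$. The infimum in the lower bound is zero, because the output of a test channel may be erased with probability close to one.

We determine the first-order behavior of $D(R)$, including the constant, for every edge order $\kappa\in(0,2)$ and every $r>0$. From $N$ uncompressed observations the source can be estimated to within $N^{-1/\kappa}$, and the limit experiment is a Poisson process \cite[Chs.~V--VI]{IH}. We show that an optimal code amounts to buying exact observations at a price of $(\log R)/\max(1,\kappa)$ nats each, with freedom to choose which observed values are bought. The constant is the value of the resulting design problem, which we solve for jumps and squared error unless the edges overlap heavily. In particular, $R^2D(R)$ tends to infinity for uniform noise and to zero for the Clayton copula example of \cite{VV}.

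Sec.~\ref{sec:prob} states the results. Secs.~\ref{sec:direct} and~\ref{sec:converse} prove the direct and converse parts, Sec.~\ref{sec:const} evaluates the constant, and Sec.~\ref{sec:disc} lists what remains open.

\section{Problem Description and Main Result}
\label{sec:prob}
The source is i.i.d.\ with a density $f$ that is positive and continuous on $(0,1)$. Each of $L$ agents observes it through an independent copy of a memoryless channel with density $W(y|x)$. Agent $i$ maps its block $Y_i^n$ to a message $C_i$ in a finite set $\mathcal C_i$, and the CEO forms $\hat X^n$ from all the messages. The sum rate is $n^{-1}\sum_i\log|\mathcal C_i|$, in nats. For a fixed $r>0$, the distortion is $n^{-1}\sum_mE|X(m)-\hat X(m)|^r$. Let $D(R)$ be the infimum of the distortion over all $L$, all $n$, and all codes of sum rate at most $R$.

We consider models with the following property, for some $\kappa\in(0,2)$.
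\begin{property}
\label{prop}
(a) $W(\cdot|x)$ is supported on $(a(x),b(x))$, where $a<b$ are bounded functions. Each of $a,b$ is either constant or \emph{moving}, meaning $C^1$ on $(0,1)$ with nonvanishing derivative. The set $\mathcal E$ of moving edges is nonempty. If both edges move and their ranges overlap, then $\inf(b-a)>0$.

(b) On its support,
\[
W(y|x)=W_0(x,y)\prod_{e\in\mathcal E}|y-e(x)|^{\kappa-1},
\]
where $W_0$ is positive and locally Lipschitz on $\{0<x<1,\ a(x)\le y\le b(x)\}$. The density $f_Y$ is finite and continuous on the ranges of the moving edges.

(c) There are $c>0$ and a $[0,1]$-valued statistic $\xi(Y)$, either always at least $X$ or always at most $X$, such that $\Pr\{|\xi(Y)-X|\le s\mid X\}\ge cs^\kappa$ for $0<s\le1$.
\end{property}
The case $\kappa=1$ is that of a jump. Part (c) is used only in the direct part, where it controls the error near the ends of $(0,1)$.

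For $e\in\mathcal E$, the posterior given $Y=e(x)$ has an edge at $x$. Define its height by
\[
p_e(x)=\lim_{x'\to x}\frac{f_{X|Y}(x'|e(x))}{|x'-x|^{\kappa-1}},
\]
where the limit is taken from inside the support. This function is positive and continuous.

\subsection{A Poisson design problem}
Link each $x\in(0,1)$ to the observation values $e(x)$, $e\in\mathcal E$. A connected component of this graph is a \emph{chain}. It consists of source points $x_k$ and sites $y_l$.

If only one edge moves, or if the ranges are disjoint, a chain has one source point $x_1=t\in\cT=(0,1)$. Otherwise the edges move in the same direction, and the source points are the iterates of $a^{-1}\circ b$ from an initial point $t$. Their number is bounded by (a). In all cases, after finitely many chains are discarded, the chains are indexed by $t$ in a finite union $\cT\subset(0,1)$ of open intervals. On each interval, $x_k(t)$ and $y_l(t)$ are $C^1$ with nonvanishing derivatives. The images of the $x_k$ partition $(0,1)$ up to a finite set, and the images of the $y_l$ are disjoint.

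Put $\rho_k=f(x_k)|x_k'|^{1+r}$. Put $\gamma_{kl}=p_e(x_k)|x_k'|^{\kappa-1}/f(x_k)$ if $y_l=e(x_k)$, and $\gamma_{kl}=0$ if $x_k$ and $y_l$ are not linked. By (b), there are signs $\sigma_{kl}$ such that, as $h\to0$,
\begin{equation}
\frac{W(y_l(t+hv)\,|\,x_k(t+hu))}{f_Y(y_l(t+hv))}
=(1+o(1))\,h^{\kappa-1}\gamma_{kl}(t)\,\big(\sigma_{kl}(v-u)\big)_+^{\kappa-1},
\label{eq:local}
\end{equation}
locally uniformly in $(t,u,v)$. Here $s_+^{\kappa-1}=0$ for $s\le0$.

A \emph{design} is a family $\lambda=(\lambda_l)$ of nonnegative integrable functions. Its mass is $|\lambda|=\sum_l\int\lambda_l$. In the $k$th local experiment, with parameter $u$, one observes independent Poisson processes, one for each $l$, with intensities
\begin{equation}
v\mapsto\gamma_{kl}\,\big(\sigma_{kl}(v-u)\big)_+^{\kappa-1}\lambda_l(v).
\label{eq:poisson}
\end{equation}
For an interval $A$, let $\cR_k(A,\lambda)=\inf_{\hat u}\int_AE_u|\hat u-u|^r\,du$. For a design supported on $[0,jT]$, where $j$ is a positive integer, let
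\[
\mathsf r(t,\lambda)=\sum_k\rho_k\sum_{i=1}^j\cR_k([(i-1)T,iT],\lambda).
\]
Finally, define
\begin{equation}
\varphi_T(t)=\inf_{j,\lambda}\frac{\kappa\,\mathsf r(t,\lambda)+r|\lambda|}{(\kappa+r)jT},\qquad
\varphi=\sup_{T>0}\varphi_T,\qquad
\Phi=\int_{\cT}\varphi(t)\,dt.
\label{eq:Phi}
\end{equation}
Proposition~\ref{prop:phi} in the Appendix shows that $\varphi_T$ is positive and continuous, and that $\varphi_T\to\varphi$ as $T\to\infty$.

\subsection{Main result}
\begin{theorem}
\label{thm:main}
Under Property~\ref{prop}, $0<\Phi<\infty$ and
\[
\beta\triangleq\lim_{R\to\infty}\Big(\frac{R}{\log R}\Big)^{r/\kappa}D(R)=\frac{\Phi^{1+r/\kappa}}{\max(1,\kappa)^{r/\kappa}}.
\]
If there is only one moving edge $e$, then
\begin{equation}
\beta=c_{\kappa,r}\Big(E\big[p_e(X)^{-r/(\kappa+r)}\big]\Big)^{1+r/\kappa},
\label{eq:oneedge}
\end{equation}
where $c_{\kappa,r}$ depends only on $\kappa$ and $r$.
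\end{theorem}

For jumps and squared error we can say more. Let $p_*=\max_{e\in\mathcal E}p_e$. Call a measurable function $\pi\ge0$ on $(0,1)$ \emph{admissible} if
\[
\sum_{(e,x):\ e\in\mathcal E,\ e(x)=y}p_e(x)\pi(x)\le1\quad\text{for every }y.
\]
The sum has at most two terms. Let $\beta_0$ be the supremum of $(E[\pi(X)^{2/3}])^3$ over admissible $\pi$.

\begin{theorem}
\label{thm:jump}
Let Property~\ref{prop} hold with $\kappa=1$, and let $r=2$. If $1/p_*$ is admissible, then
\begin{equation}
\lim_{R\to\infty}\frac{R^2D(R)}{\log^2R}=\Big(E\big[p_*(X)^{-2/3}\big]\Big)^3.
\label{eq:closed}
\end{equation}
This is always the case when only one edge moves or the ranges of the edges are disjoint. Without the admissibility condition, $\beta_0\le\beta\le2\beta_0$.
\end{theorem}

We prove Theorem~\ref{thm:main} in Lagrangian form. Write $\bk=\min(\kappa,1)$. For a code with distortion $D$ and sum rate $R$, and for a resolution $h\in(0,1)$, set
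\[
d_h=\frac{D}{h^r},\qquad n_h=\frac{h^\kappa R}{\bk\log(1/h)},\qquad \cL_h=\frac{\kappa d_h+rn_h}{\kappa+r}.
\]
Let $\cL_h^*$ be the infimum of $\cL_h$ over all codes. Sec.~\ref{sec:direct} shows that $\limsup_{h\to0}\cL_h^*$ is finite and at most $\Phi$. Sec.~\ref{sec:converse} shows that $\liminf_{h\to0}\cL_h^*\ge\Phi$.

These two facts give the limit in Theorem~\ref{thm:main}. Given $R$, choose $h\to0$ with $n_h=\Phi$, so that $h^\kappa\sim\Phi(\bk/\kappa)(\log R)/R$. The converse gives $D(R)\ge(\Phi-o(1))h^r$, which is the required lower bound. Next take codes with $\cL_h\to\Phi$, and let $(d,n)$ be a limit point of $(d_h,n_h)$. The converse at resolution $\tau h$ shows that $\kappa\tau^{-r}d+r\tau^\kappa n$ is minimized at $\tau=1$. Hence $d=n=\Phi$. Using these codes at the resolution for which the available rate gives $n_h=\Phi+\epsilon$, and letting $\epsilon\to0$, yields the upper bound.

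\subsection{Examples}
Property~\ref{prop} holds when $f$ is bounded and $Y=X+N$, where $N$ has density $g_0(s)[s(\Delta-s)]^{\kappa-1}$ on $[0,\Delta]$ with $g_0$ positive and Lipschitz. One may take $\xi(y)=\min(y,1)$. This includes uniform and truncated Gaussian noise.

\begin{example}
Let $X$ be uniform on $(0,1)$ and $N$ uniform on $(0,\Delta)$, with $\Delta\ge1/2$. Then $p_a=1/\min(x,\Delta)$, $p_b=1/\min(1-x,\Delta)$, and $1/p_*=\min(x,1-x)$. Two terms occur in the admissibility sum only for $\Delta<y<1$, where they add up to $(1-\Delta)/\Delta\le1$. Therefore
\[
D(R)\sim\frac{27}{500}\,\frac{\log^2R}{R^2}\qquad(r=2).
\]
\end{example}

\begin{example}
The Clayton copula model of \cite{VV} has uniform marginals and
\[
W(y|x)=(1-\alpha)(xy)^{\alpha-1}(x^\alpha+y^\alpha-1)^{1/\alpha-2},\qquad a(x)=(1-x^\alpha)^{1/\alpha}<y<1.
\]
For $1/3<\alpha<1$, Property~\ref{prop} holds with $\kappa=1/\alpha-1$. In (c) take $\xi=a$; for $s<x$ the probability is $(1-(1-s/x)^\alpha)^\kappa\ge(\alpha s)^\kappa$. Thus the mean squared error satisfies
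\[
D(R)\sim\beta\,(\log R/R)^{2\alpha/(1-\alpha)},
\]
where $\beta$ is given by \eqref{eq:oneedge} with $p_a(x)=\kappa(\alpha x^{\alpha-1}/(1-x^\alpha))^\kappa$. For $\alpha=1/2$, \eqref{eq:closed} gives $\beta=4\,\mathrm B(5/3,5/3)^3\approx0.101$, where $\mathrm B$ is the beta function.
\end{example}

\section{Direct Coding Theorem}
\label{sec:direct}
The scheme has a coarse layer that locates the source and a fine layer that realizes a Poisson design. Each agent produces one letter from a finite alphabet per source symbol. Since the distortion is bounded, almost lossless block coding makes the sum of the letter entropies an achievable sum rate. Any randomness in the resulting block code can be fixed by averaging.

We use two standard facts here and in the converse. The total variation distance between two Poisson processes is at most the $L^1$ distance between their intensities. If independent agents each contribute one point with probability $p_i$, and otherwise none, the resulting process is within $\sum_ip_i^2$ of the Poisson process with the same intensity \cite{LeCam}.

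\subsection{Coarse layer}
Fix $\epsilon>0$. Let $\lceil\epsilon h^{-\kappa}\rceil$ agents send $\xi(Y_i)$, quantized with step $h$. This adds $\epsilon/\bk+o(1)$ to $n_h$. Let $\tilde X$ be the smallest value received if $\xi(Y)\ge X$, and the largest otherwise. By Property~\ref{prop}(c),
\begin{equation}
\Pr\{|\tilde X-X|>(s+1)h\mid X\}\le e^{-c\epsilon s^\kappa},\qquad s>0.
\label{eq:tail}
\end{equation}
Hence $E|\tilde X-X|^{2r}\le C_\epsilon h^{2r}$. This layer alone shows that $\limsup\cL_h^*<\infty$.

\subsection{Fine layer and code rate}
Fix $T$ and a finite union $\cT_0\subset\cT$ of compact intervals. By Proposition~\ref{prop:phi}, we can split $\cT_0$ into finitely many intervals, on each of which a single pair $(j,\lambda)$, with $\lambda$ bounded, attains $\varphi_T(t)$ to within $\epsilon$.

Tile each interval, up to a remainder of length $O(h)$, by \emph{blocks} $[t,t+jTh]$, and divide each block into $j$ equal parts. The images of these parts under the $x_k$ are the block's \emph{cells}. The images of the whole block under the $y_l$ are its \emph{windows}. Define $\eta$ on the windows by
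\begin{equation}
\eta(y)f_Y(y)\,|dy|=h^{1-\kappa}\lambda_l(v)\,dv,\qquad y=y_l(t+hv),
\label{eq:eta}
\end{equation}
and put $\eta=0$ elsewhere. Then $\eta\le L_1$ for an integer $L_1$ of order $h^{-\kappa}$.

Take $L_1$ further agents. Each \emph{reports} with probability $\eta(Y_i)/L_1$ and otherwise sends a blank. The mean number $N$ of reports satisfies
\[
h^\kappa N=\sum_{\text{blocks}}h|\lambda|=O(1).
\]
Divide every window into $m$ bins of equal length in $v$, so that there are $O(1/h)$ bins in all. If $\kappa\ge1$, give the bins distinct labels. If $\kappa<1$, give them independent uniform labels from a set of size $\lceil h^{-\kappa}\log(1/h)\rceil$; this is a one-shot form of random binning \cite{Cover}. A reporting agent sends the label of the bin containing $Y_i$.

In both cases the number $M$ of labels has $\log M\le(\bk+o(1))\log(1/h)$. For each labeling, the entropies add up to at most $L_1\log2+N\log M$. The fine layer therefore adds at most $\sum_{\text{blocks}}h|\lambda|+o(1)$ to $n_h$.

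\subsection{Estimation scheme}
Suppose first that the CEO is told the cell containing $X$. She keeps the reports whose labels belong to bins in the windows of that block, and places each one uniformly, in $v$, within its bin. She then applies a nearly optimal estimator for \eqref{eq:poisson} that takes values in the cell.

The probability of a label collision affecting these bins is $O((N+1)/M)=o(1)$ if $\kappa<1$, and zero otherwise. The mean number of reports in these windows is bounded. By the two facts above and \eqref{eq:local}, their exact positions converge in total variation to the experiment \eqref{eq:poisson}. Binning replaces each intensity by its bin averages, which converge to it in $L^1$ as $m\to\infty$. The normalized loss within a cell is bounded. For large $m$, the event that $X$ lies in a cell therefore contributes at most
\begin{equation}
\sum_{\text{blocks}}h\,\mathsf r(t,\lambda)+\epsilon+o(1)
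\label{eq:genie}
\end{equation}
to $d_h$.

The actual CEO uses this estimator for the cell containing $\tilde X$, provided that $\tilde X$ is more than $\sqrt T h$ from the ends of that cell. In every other case she outputs $\tilde X$. When she uses the correct cell, \eqref{eq:genie} bounds the contribution to $d_h$. Two other events remain.

She outputs $\tilde X$ with probability at most $\Pr\{X\notin\bigcup_kx_k(\cT_0)\}+O(T^{-1/2})+o(1)$. By the Cauchy--Schwarz inequality, this event contributes at most $\epsilon$ if first $\cT_0$ and then $T$ are chosen large enough.

She uses a wrong cell only if $|\tilde X-X|>\sqrt Th$, and her error is then at most $|\tilde X-X|+O(Th)$. By \eqref{eq:tail}, this event also contributes at most $\epsilon$ for large $T$.

Some labeling does at least as well as the average. Adding the rate and distortion bounds gives
\[
\limsup_{h\to0}\cL_h^*\le\int_{\cT_0}\varphi_T\,dt+O(\epsilon)\le\Phi+O(\epsilon).
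\]
Letting $\epsilon\to0$ completes the direct part.

\section{Converse Coding Theorem}
\label{sec:converse}
We split every test channel into its high peaks and a remainder. Each use of a peak costs nearly $\bk\log(1/h)$ nats, and the remainder carries no information at resolution $h$. Only a Poisson design is then left.

\subsection{Reduction to test channels}
This step is the genie argument of \cite{BZV,VB,VV}. The $Y_i(m)$ are independent given $X^n$, so
\[
nR\ge\sum_iI(Y_i^n;C_i|X^n)\ge\sum_{m=1}^n\sum_iI(Y_i(m);C_i|X^n).
\]
Fix $m$ and condition on all source symbols other than $X=X(m)$. The messages $U_i=C_i$ then arise from $Y_i=Y_i(m)$ through independent channels $Q_i$ with finite output alphabets. Since $\cL_h$ is linear in $(D,R)$, it suffices to prove the bound uniformly over such one-letter systems, with $R$ replaced by
\[
\sI=\sum_iI(Y_i;U_i|X).
\]

Fix $0<\epsilon<\bk/2$, a length $T$, and a finite union $\cT_0\subset\cT$ of compact intervals. Below, $c$ and $C$ may depend on these choices and on the model, and all estimates are uniform in $L$ and the $Q_i$. We may assume that
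\begin{equation}
\sI\le Ch^{-\kappa}\log(1/h),
\label{eq:Ibound}
\end{equation}
because otherwise $\cL_h$ already exceeds $\int_{\cT_0}\varphi_T$.

Choose a compact interval $\cX_1\subset(0,1)$ whose interior contains all the $x_k(\cT_0)$. Choose a compact interval $\cX_0\subset(0,1)$ whose interior contains $\cX_1$, and put $f_Y^0(y)=\int_{\cX_0}f(x)W(y|x)\,dx$. By Dini's theorem we may take $\cX_0$ so large that $f_Y^0\ge(1-\epsilon)f_Y$ on all the $y_l(\cT_0)$. Also, $f_Y^0\ge c$ on $\cY_1=\bigcup_{x\in\cX_1}(a(x),b(x))$. Write $E_0$ for expectation given $X\in\cX_0$.

Let $d(x,y)=\min_{e\in\mathcal E}|y-e(x)|$. For $x\in\cX_0$ and $y$ in the support, Property~\ref{prop} gives
\[
cd^{\kappa-1}\le W\le Cd^{\kappa-1},\qquad |\partial_x\sqrt W|\le Cd^{(\kappa-3)/2}.
\]
The set $\{d\le d_0\}$ has measure $O(d_0)$ in either variable, so $W$ is uniformly integrable in either variable. Write $W'=W(y|x+s)$, where $|s|\le C_0h$ and $C_0=T\max_{k,\cT_0}|x_k'|$. If $d_0$ is at least a large enough multiple of $h$, then
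\begin{equation}
\int_{d>d_0}(\sqrt W-\sqrt{W'})^2\le Ch^2d_0^{\kappa-2},\qquad
\int_{d\le d_0}(W+W')\le Cd_0^\kappa .
\label{eq:edge}
\end{equation}
Here one may integrate in $y$ for fixed $x$, or in $x$ for fixed $y$. Whenever $s$ appears, $x$ is restricted so that $x,x+s\in\cX_1$. Taking $d_0$ of order $h$ gives $\int(\sqrt W-\sqrt{W'})^2\le Ch^\kappa$.

For an agent $i$ and a letter $u$, write
\[
q(y)=Q_i(u|y),\qquad Wq(x)=\int q(y)W(y|x)\,dy,\qquad \bar q=E_0\,q(Y).
\]
Letters with $\bar q=0$ may be ignored. Put $\psi(\alpha,\alpha')=\alpha\log(\alpha/\alpha')-\alpha+\alpha'$, and recall that $\psi(\alpha,\alpha')\ge(\sqrt\alpha-\sqrt{\alpha'})^2$. Then
\[
\sum_{i,u}\iota(q)\le\sI,\qquad\text{where}\quad\iota(q)=E\big[\psi(q(Y),Wq(X));\,X\in\cX_0\big].
\]
Finally, set
\[
M=h^{-\bk+\epsilon},\qquad q^+=q\,1\{q>M\bar q\},\qquad q^-=q-q^+,\qquad\eta=\sum_{i,u}q^+.
\]

\subsection{Cost of the peaks}
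\begin{lemma}
\label{lem:cost}
$\int_{\cY_1}\eta f_Y^0\,dy\le(1+o(1))\,\sI/\log M$. In particular, $\int_{\cY_1}\eta\,dy\le Ch^{-\kappa}$.
\end{lemma}
\begin{proof}
By Markov's inequality, the set $\{x\in\cX_0:Wq(x)>\bar q\log M\}$ has measure $O(1/\log M)$. By uniform integrability, it carries a fraction $o(1)$ of $f_Y^0(y)$, uniformly for $y\in\cY_1$. Outside this set,
\[
\psi(q(y),Wq(x))\ge q^+(y)(\log M-\log\log M-1).
\]
Integrate, and sum over $i$ and $u$. The second claim follows from \eqref{eq:Ibound}.
\end{proof}

\subsection{Information in the remainder}
\begin{lemma}
\label{lem:low}
Let $\delta=(2-\kappa)\epsilon/8$. For $|s|\le C_0h$,
\[
\int\Big(\sqrt{Wq^-(x)}-\sqrt{Wq^-(x+s)}\Big)^2dx\le Ch^{\kappa+\delta}\,\iota(q).
\]
\end{lemma}
\begin{proof}
By homogeneity take $\bar q=1$, so that $q^-\le M$ and $\int_{\cY_1}q^-\le C$. Put
\[
g=\sqrt{q^-},\qquad F=Wq^-(x),\qquad F'=Wq^-(x+s),\qquad\mathcal V=\int_{\cY_1}(g-1)^2dy.
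\]

\emph{Step 1: $\mathcal V\le C\iota(q)$.} Let $G(x)$ and $v(x)$ be the mean and variance of $\sqrt{q(Y)}$ given $X=x$. The lower bound on $\psi$ gives $E_0v(X)\le C\iota(q)$. If $x,x'\in\cX_0$ and $|x-x'|\le c$, then $\int\min(W(y|x),W(y|x'))\,dy\ge1/2$. Hence
\[
(G(x)-G(x'))^2\le4v(x)+4v(x').
\]
Chaining this inequality across finitely many short intervals gives $\mathrm{Var}_0\,G(X)\le CE_0v(X)$. Therefore $E_0(\sqrt q-1)^2\le2\,\mathrm{Var}_0\sqrt q\le C\iota(q)$. The claim follows because $f_Y^0\ge c$ on $\cY_1$, and $(g-1)^2\le(\sqrt q-1)^2$ once $M\ge4$.

\emph{Step 2: a bound for truncated functions.} Put $d_0=h^{1-\epsilon/8}$ and $\theta=h^{\kappa-\bk+\epsilon/4}$. We claim that for $0\le\omega\le M$,
\begin{equation}
\int\frac{\big(\int\omega|W-W'|\,dy\big)^2}{W\omega(x)+W\omega(x+s)+\theta}\,dx\le Ch^{\kappa+\delta}\int_{\cY_1}\omega.
\label{eq:key}
\end{equation}
Split the inner integral at $d=d_0$. By Cauchy--Schwarz and \eqref{eq:edge}, the part $d>d_0$ contributes at most $Ch^2d_0^{\kappa-2}\int\omega=Ch^{\kappa+\delta}\int\omega$. The inner integral over $d\le d_0$ is at most $CMd_0^\kappa$, and its integral in $x$ is at most $Cd_0^\kappa\int\omega$. This part therefore contributes at most
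\[
CMd_0^{2\kappa}\theta^{-1}\int\omega=Ch^{\kappa+(3-\kappa)\epsilon/4}\int\omega.
\]
This proves \eqref{eq:key}. The same split gives, in either variable,
\begin{equation}
\int|W-W'|\le Ch^{(\kappa+\delta)/2}.
\label{eq:L1}
\end{equation}

\emph{Step 3: small $\mathcal V$.} By uniform integrability there is $c_0>0$ such that $\mathcal V\le c_0$ implies $F\ge1/4$ throughout $\cX_1$. Assume $\mathcal V\le c_0$ and take $\omega=(g-1)^2$. Then $W\omega\le F+1\le5F$, and
\[
|F-F'|=\Big|\int(g^2-1)(W-W')\,dy\Big|\le\int\omega|W-W'|\,dy+2\int\sqrt\omega\,|W-W'|\,dy.
\]
Now use $(\sqrt F-\sqrt{F'})^2\le(F-F')^2/(F+F')$. The first term is controlled by \eqref{eq:key}. The second is controlled by Cauchy--Schwarz and \eqref{eq:L1}, applied once in each variable. The total is at most $Ch^{\kappa+\delta}\mathcal V$.

\emph{Step 4: large $\mathcal V$.} If $\mathcal V>c_0$, a bound of $Ch^{\kappa+\delta}$ suffices. On the set where $F+F'\ge\theta$, it follows from \eqref{eq:key} with $\omega=q^-$. On the remaining set use
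\[
(\sqrt F-\sqrt{F'})^2\le\int q^-(\sqrt W-\sqrt{W'})^2dy.
\]
The integral over that set is then at most $Ch^\kappa\int_\Omega q^-$, where $\Omega$ is the union of the intervals $(a(x),b(x))$ over all $x\in\cX_1$ with $Wq^-(x)<\theta$.

On one such interval, the integral of $q^-$ is at most $C\theta$ if $\kappa\le1$. If $\kappa>1$, splitting at $d=h$ bounds it by $C\theta h^{1-\kappa}+2Mh$. Both bounds are $O(h^{\epsilon/4})$. The intervals have length at least $c$ and lie in a bounded set, so a minimal subcover of any compact subset of $\Omega$ has at most $C$ members. Thus $\int_\Omega q^-\le Ch^{\epsilon/4}\le Ch^\delta$.
\end{proof}

\subsection{Reduction to the Poisson experiment}
Fix a large integer $j$; the constants $c,C$ do not depend on it. Form blocks, cells, and windows as in Sec.~\ref{sec:direct}. This time use \eqref{eq:eta} to define a design $\lambda$ for each block from $\eta$. Lemma~\ref{lem:cost} gives
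\begin{equation}
n_h\ge(1-\epsilon)(1-\epsilon/\bk)\sum_{\text{blocks}}h|\lambda|-o(1).
\label{eq:convrate}
\end{equation}

Count the distortion only when $X$ lies in a cell. Call agent $i$ \emph{active} if $Y_i$ lies in a window of that cell's block and $q^+(Y_i)>0$ for the letter $U_i$. Let a genie reveal the cell, the set of active agents, and their observations. The estimate may then be taken in the cell, so the normalized loss is at most $C$. A change of the experiment thus changes the optimal $d_h$ by at most $C$ times the mean total variation distance.

We first remove the inactive agents. Given $X=x$, agent $i$ is active with a probability $p_{i,x}$ that is $o(1)$ uniformly, because the windows shrink. It is inactive and sends $u$ with probability
\[
O_{i,x}(u)=Wq^-(x)+W(q^+1_{\rm off})(x),
\]
where ``off'' denotes the complement of the block's windows. Let $X'$ be an independent draw from $f$ restricted to the same cell. The pair $(X,X'-X)$ has density at most $C/h$, and $|X'-X|\le C_0h$.

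Discard the cells in the first and last $\sqrt j$ positions of each block, which have total probability at most $Cj^{-1/2}$. For every other cell, $d(X,y)\ge c\sqrt jh$ off the windows. Squared Hellinger distance is subadditive under sums of measures. On the retained cells, Lemmas~\ref{lem:cost} and~\ref{lem:low} and \eqref{eq:edge} therefore give
\[
E\sum_{i,u}\Big(\sqrt{O_{i,X}(u)}-\sqrt{O_{i,X'}(u)}\Big)^2
\le Ch^{\kappa+\delta}\sI+Ch^2(\sqrt jh)^{\kappa-2}\int_{\cY_1}\eta
\le o(1)+Cj^{(\kappa-2)/2}.
\]
Given $X$ and the active data, the inactive letters are independent with laws $O_{i,X}/(1-p_{i,X})$. Replace these laws by $O_{i,X'}/(1-p_{i,X'})$. Normalization increases each Hellinger distance by at most a constant factor. Hence the replacement costs at most $o(1)+Cj^{(\kappa-2)/4}$ in mean total variation. Afterwards the CEO can simulate the inactive letters herself, so they may be dropped.

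The triples $(i,U_i,Y_i)$ of the active agents form a point process within $\sum_ip_{i,X}^2$ of a Poisson process. By \eqref{eq:local} and \eqref{eq:convrate}, $E\sum_ip_{i,X}\le Cj^\kappa$, so the mean of this distance is $o(1)$. In the Poisson process, the law of the mark $(i,U_i)$ given $Y_i$ does not depend on $X$, and the marks may be dropped. The points have intensity $\eta(y)W(y|X)$ on the windows. By \eqref{eq:local} and \eqref{eq:eta}, this is the experiment \eqref{eq:poisson}, up to $o(1)$ in mean total variation. Consequently,
\[
d_h\ge\sum_{\text{blocks}}h\,\mathsf r(t,\lambda)-Cj^{-1/2}-Cj^{(\kappa-2)/4}-o(1).
\]

Combine this with \eqref{eq:convrate}, and apply \eqref{eq:Phi} to each block. Letting $h\to0$ and then $j\to\infty$, we obtain
\[
\liminf_{h\to0}\cL_h^*\ge(1-\epsilon)(1-\epsilon/\bk)\int_{\cT_0}\varphi_T\,dt.
\]
Now let $\epsilon\to0$, $\cT_0\uparrow\cT$, and $T\to\infty$. Fatou's lemma gives $\liminf\cL_h^*\ge\Phi$, which completes the converse.

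\section{Evaluation of the Constant}
\label{sec:const}
With one moving edge, $\rho=f$ and $\gamma=p_e/f$. Measure $u$ and $v$ in units of $\theta=p_e^{-1/(\kappa+r)}$, and multiply the design measure by $\gamma\theta^{\kappa-1}$. This reduces \eqref{eq:Phi} to the case $\rho=\gamma=1$, with both terms multiplied by $fp_e^{-r/(\kappa+r)}$. Equation \eqref{eq:oneedge} follows.

From now on $\kappa=1$ and $r=2$. An estimator that watches one edge at constant intensity $\ell$ has risk $\ell^{-2}$, and $\min_\ell(\ell^{-2}+2\ell)=3$. The next lemma shows that nothing is gained by using both edges, however the two intensities oscillate.

\subsection{A sharp inequality for two-sided observations}
\begin{lemma}
\label{lem:two}
Let $\ell_1,\ell_2\ge0$ be integrable on $[0,T]$. Given $u\in[0,T]$, observe independent Poisson processes with intensities $\ell_1(v)1\{v>u\}$ and $\ell_2(v)1\{v<u\}$. There is an absolute constant $C$ such that every estimator satisfies
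\[
\int_0^TE_u(\hat u-u)^2du+2\int_0^T(\ell_1+\ell_2)\ge3T-4\log(1+T)-C.
\]
\end{lemma}
\begin{proof}
We use a verification argument of the kind used in dynamic programming. A fictitious prior atom is attached to the left of $[s,T]$, at a suitable price, and the optimized total is shown to decrease in $s$ at rate at least $3$. By approximation in $L^1$, assume that $\ell_1$ and $\ell_2$ are continuous.

\emph{Step 1: the price function.} Let $Z_0=\sqrt{0.79}$. Define $J$ on $[Z_0,\infty)$ by linear interpolation of the following values, with $J=0.79$ for $Z\le1.8$ and $J=1.12$ for $Z\ge2.31$:
\[
\begin{array}{c|ccccccccc}
Z&1.8&1.9&2&2.05&2.1&2.15&2.2&2.25&2.31\\\hline
J&.790&.802&.826&.847&.874&.910&.957&1.019&1.120
\end{array}
\]
Put
\[
\mu=\tfrac12(Z+J/Z),\qquad w=Z-\mu,\qquad S_0=\sqrt{3-J}-w,\qquad V(Z)=\int_{Z_0}^Z(\mu^2-3-J'S_0).
\]
Then $J=\mu^2-w^2$ and $2Z\mu'=2w+J'$. Moreover $w>0$ for $Z>Z_0$, and $V\to\infty$. Proposition~\ref{prop:table} in the Appendix verifies that, for both one-sided derivatives of $J$,
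\begin{equation}
J'\cdot\Big(S_0-\frac1{Z\mu}\Big)\le\mu^2+\frac2\mu-3.
\label{eq:star}
\end{equation}

\emph{Step 2: a differential identity.} Let $\Lambda_i(u)=\int_0^u\ell_i$ and $\phi=e^{\Lambda_1-\Lambda_2}$. Let $\cR(s)$ be the least integrated risk when $u$ ranges over $[s,T]$. The posterior is proportional to $\phi$ between the last point of the second process (or $s$) and the first point of the first process (or $T$).

Let $B$ be the latter point. Its law when $u=s$ is $P_s(dB)=e^{\Lambda_1(s)}1\{B>s\}P_0(dB)$. In the rest of the proof, $E$ denotes expectation under $P_s$. Put
\[
z=\frac{\int_s^B\phi}{\phi(s)},\qquad\nu=\frac{\int_s^B(u-s)\phi(u)\,du}{\int_s^B\phi}.
\]
Writing $H(s)=\int_{B>s}\int_s^B(u-s-\nu)^2\phi(u)\,du\,P_0(dB)$, we have $\cR(s)=e^{\Lambda_2(s)}H(s)+\int_s^TH\,de^{\Lambda_2}$. Therefore $\cR'=e^{\Lambda_2}H'=-E\nu^2$.

For $Z\ge Z_0$ and $m_1,m_2\ge0$, put $\zeta=Ze^{-m_1}$, $\varrho=e^{-m_2}$, and
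\[
S=\frac{\varrho z}{\zeta+\varrho z}(\mu+\nu),\qquad F=E\Big[\frac{\zeta\varrho z}{\zeta+\varrho z}(\mu+\nu)^2\Big].
\]
The partial derivatives of $F$ are given by
\[
G_1=-\partial_{m_1}F=\zeta ES^2,\qquad G_2=-\partial_{m_2}F=\zeta E[S(\mu+\nu-S)],\qquad K=\tfrac12\partial_\mu F=\zeta ES.
\]
Note that $F=G_1+G_2$ and $K^2\le\zeta G_1$. For fixed $B$ we have $\partial_sz=-1-(\ell_1-\ell_2)z$ and $\partial_s\nu=-1+\nu/z$, and the integrand of $F$ vanishes at $B=s$. Using $\zeta S/z=\varrho(\mu+\nu-S)$, we obtain
\begin{equation}
\partial_s(\cR+F)=\ell_1G_1+\ell_2G_2-(1-\varrho)\sA-\varrho\sB,
\label{eq:flow}
\end{equation}
where
\[
\sA=E\nu^2+2K,\qquad\sB=E(S-\mu)^2+2K=\mu^2+2K+\frac{G_1-2\mu K}{\zeta}.
\]

Define the continuous function
\[
\Psi(s)=\cR(s)+2\int_s^T(\ell_1+\ell_2)+\min_{Z,m_1,m_2}\{V(Z)+2m_1+2m_2+F\}.
\]
At a minimizer, $G_i\le2$, with equality if $m_i>0$. We show below that at a minimizer $\sB\ge3$, and that $\sA\ge3$ if $m_2>0$. Holding the minimizer fixed in \eqref{eq:flow} then shows that the upper right derivative of $\Psi$ is at most $-3$. Hence $\Psi(0)\ge3T+\min V$. At $s=0$, the choice $Z=Z_0$, $m_1=2\log(1+T)$, $m_2=0$ has $F\le1$, and the lemma follows.

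\emph{Step 3: $\sB\ge3$.} Let
\[
\sB_0=\mu^2+\frac{G_1+2wK}{Z}\ge J+\Big(\frac KZ+w\Big)^2,
\]
where the inequality uses $K^2\le ZG_1$. The one-sided derivatives of $V+F$ in $Z$ are
\begin{equation}
\sB_0-3+J'\cdot(K/Z-S_0).
\label{eq:dZ}
\end{equation}
If $\sB_0<3$, then $K/Z<S_0$ and the right derivative is negative, which is impossible at a minimizer. So $\sB_0\ge3$. This settles the case $m_1=0$, in which $\sB=\sB_0$.

Suppose that $m_1>0$. Then $G_1=2$ and $\sB-\sB_0=2(1-\mu K)(1/\zeta-1/Z)$, so we are done if $\mu K\le1$. If $Z>Z_0$, the left derivative \eqref{eq:dZ} is nonpositive. Together with \eqref{eq:star}, this gives
\[
(2w+J')\frac KZ\le3-\mu^2-\frac2Z+J'S_0\le\frac{2w+J'}{Z\mu},
\]
and so $\mu K\le1$. If $Z=Z_0$ and $\mu K>1$, then $\mu=\sqrt{0.79}$, and $\zeta\ge K^2/2$ gives
\[
\sB\ge\Big(\frac2K-\mu\Big)^2+2K\ge\Big(\frac3K+2K\Big)-\frac32\mu-\frac9{16}\ge2\sqrt6-\frac32\mu-\frac9{16}>3.
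\]

\emph{Step 4: $\sA\ge3$ when $G_2=2$.} There are three cases.

(i) Let $Z\le2.31$, so that $\zeta\le2.31$ and $\mu\le1.398$. Take $\theta=0.772$. Subtract $2\theta(G_2-2)=0$ from $\sA$, and complete the square in $\nu$ and then in $S\ge0$:
\begin{align*}
\sA&\ge4\theta+\zeta E\big[\theta(2-\theta\zeta)S^2-2(\theta\mu-1)S\big]\\
&\ge4\theta-\frac{\zeta(\theta\mu-1)_+^2}{\theta(2-\theta\zeta)}\ge3.088-0.087>3.
\end{align*}

In the other two cases $Z>2.31$. There $J=1.12$ and $1.6\le Z/\mu\le2$. The derivative \eqref{eq:dZ} vanishes, so $\sB_0=3$.

(ii) Let $Z>2.31$ and $m_1>0$. Then $\mu^2+2/Z\le3$. The left side increases in $Z$ and exceeds $3$ at $2.56$, so $Z<2.56$. Since $\zeta E[S\nu]=4-\mu K$ and $\zeta ES^2=2$, Cauchy--Schwarz followed by minimization over $K$ gives
\[
\sA\ge\frac{(4-\mu K)^2}{2Z}+2K\ge\frac{8-2(2-Z/\mu)^2}{Z}\ge\frac{7.68}{2.56}=3.
\]

(iii) Let $Z>2.31$ and $m_1=0$. Then $\sB=3$, so it suffices to show that $\frac12(\sA+\sB)\ge3$. For $\tau>0$, subtract $\tau(G_2-2)/Z=0$ and complete the square in $\nu$:
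\begin{equation}
\tfrac12(\sA+\sB)\ge\frac{\mu^2}2+\frac{2\tau}Z+E\Big[\tfrac12(1+2\tau-\tau^2)S^2+\big(2Z-(1+\tau)\mu\big)S\Big].
\label{eq:AB}
\end{equation}
If $Z/\mu\le1+1/\sqrt2$, choose $\tau\le1+\sqrt2$ with $\tau^2/(1+\tau)=Z/\mu$, and put $\sigma=Z/\tau$. The right side of \eqref{eq:AB} equals
\[
\sigma^2+\frac2\sigma+\tfrac12(1+2\tau-\tau^2)\,E(S-\sigma/\tau)^2\ge3.
\]
Otherwise choose $\tau=1+\sqrt2$, which makes the expectation in \eqref{eq:AB} nonnegative. With $k=1.56$,
\[
\frac{\mu^2}2+\frac{2\tau}Z\ge k\mu-\frac{k^2}2+\frac{2\tau}Z\ge\sqrt{k(kJ+4\tau)}-\frac{k^2}2>4.2178-1.2168>3.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:jump}}
By Theorem~\ref{thm:main}, $\beta=\Phi^3$. The $k$th local experiment is that of Lemma~\ref{lem:two}, where $\ell_{k1}$ and $\ell_{k2}$ are the sums of $\gamma_{kl}\lambda_l$ over the sites with $\sigma_{kl}=1$ and $\sigma_{kl}=-1$, respectively. Points outside an interval $A$ carry no information about $u\in A$.

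Let $\pi$ be admissible and put $\pi_k=f(x_k)\pi(x_k)$. Admissibility says that $\sum_k\gamma_{kl}\pi_k\le1$ for each $l$. Hence $|\lambda|\ge\sum_k\pi_k\int(\ell_{k1}+\ell_{k2})$. After a change of scale, Lemma~\ref{lem:two} gives, for every interval $A$ of length $T$,
\[
\rho_k\cR_k(A,\lambda)+2\pi_k\int_A(\ell_{k1}+\ell_{k2})\ge3(\rho_k\pi_k^2)^{1/3}T-O(\log T),
\]
uniformly in $\lambda$. Therefore
\[
\varphi\ge\sum_k(\rho_k\pi_k^2)^{1/3}=\sum_kf(x_k)|x_k'|\,\pi(x_k)^{2/3}.
\]
Integrating over $\cT$ gives $\beta\ge\beta_0$.

For the upper bounds, take constant designs and let $j\to\infty$, so that the ends of $[0,jT]$ have no effect. The first point of the first process minus $1/\ell_{k1}$, and the last point of the second process plus $1/\ell_{k2}$, are independent unbiased estimators. Their variances are $\ell_{k1}^{-2}$ and $\ell_{k2}^{-2}$. Combining them with inverse-variance weights yields
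\begin{equation}
3\varphi\le\sum_k\frac{\rho_k}{\ell_{k1}^2+\ell_{k2}^2}+2\sum_l\lambda_l.
\label{eq:upper}
\end{equation}
For each $k$, add intensity $(\rho_k/\gamma_{kl}^2)^{1/3}$ at a site that maximizes $\gamma_{kl}$. This gives $\Phi\le E[p_*(X)^{-2/3}]$, which proves \eqref{eq:closed} when $1/p_*$ is admissible.

In general, put $s_k=\sum_l\gamma_{kl}\lambda_l$. The right side of \eqref{eq:upper} is at most $\sum_k2\rho_k/s_k^2+2\sum_l\lambda_l$. At a minimizer of this convex function, the numbers $\pi_k=2\rho_k/s_k^3$ satisfy $\sum_k\gamma_{kl}\pi_k\le1$, with equality when $\lambda_l>0$. The minimum is therefore $3\sum_k\pi_ks_k=3\sum_k(2\rho_k\pi_k^2)^{1/3}$. The optimal $s_k$ are unique, and hence continuous in $t$. Thus the $\pi_k$ define an admissible function, and $\beta\le2\beta_0$.\hfill$\square$

\section{Discussion}
\label{sec:disc}
To first order, the non-regular CEO problem is a problem of experimental design. Scalar encoders followed by separate entropy coding are asymptotically optimal. In the setting of \eqref{eq:closed}, the CEO needs at each source value only the edge at which the posterior is higher. The price of a report changes form at $\kappa=1$. For $\kappa\ge1$, a report must specify its position to resolution $h$. For $\kappa<1$, there are far fewer reports than positions, and a report need only be told apart from the others.

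Some questions remain. When $1/p_*$ is not admissible, as for a uniform source in uniform noise narrower than $1/2$, the constant is given exactly by \eqref{eq:Phi}, but our explicit bounds on it differ by a factor of two. We have evaluated the universal constant in \eqref{eq:oneedge} only in the case $c_{1,2}=1$. The borderline order $\kappa=2$, beyond which the Fisher information is finite, and jumps in the interior of the support are not treated here.

\begin{thebibliography}{12}
\bibitem{BZV} T.~Berger, Z.~Zhang, and H.~Viswanathan, ``The CEO problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~3, pp.~887--902, 1996.
\bibitem{VB} H.~Viswanathan and T.~Berger, ``The quadratic Gaussian CEO problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~5, pp.~1549--1559, 1997.
\bibitem{Oohama98} Y.~Oohama, ``The rate-distortion function for the quadratic Gaussian CEO problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~3, pp.~1057--1070, 1998.
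\bibitem{Oohama05} Y.~Oohama, ``Rate-distortion theory for Gaussian multiterminal source coding systems with several side informations at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~7, 2005.
\bibitem{PTR} V.~Prabhakaran, D.~Tse, and K.~Ramchandran, ``Rate region of the quadratic Gaussian CEO problem,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2004.
\bibitem{EG} K.~Eswaran and M.~Gastpar, ``Remote source coding under Gaussian noise: Dueling roles of power and entropy power,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~7, pp.~4486--4498, 2019.
\bibitem{AKG} A.~Atalik, A.~K\"ose, and M.~Gastpar, ``The price of distributed: Rate loss in the CEO problem,'' arXiv:2202.01489, 2022.
\bibitem{VV} A.~Vempaty and L.~R. Varshney, ``The non-regular CEO problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, 2015; arXiv:1408.0573.
\bibitem{SV} D.~Seo and L.~R. Varshney, ``The CEO problem with $r$th power of difference and logarithmic distortions,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~6, 2021; arXiv:1812.00903.
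\bibitem{IH} I.~A. Ibragimov and R.~Z. Has'minskii, \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.
\bibitem{LeCam} L.~Le~Cam, ``An approximation theorem for the Poisson binomial distribution,'' \emph{Pacific J. Math.}, vol.~10, pp.~1181--1197, 1960.
\bibitem{Cover} T.~M. Cover, ``A proof of the data compression theorem of Slepian and Wolf for ergodic sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp.~226--228, 1975.
\end{thebibliography}

\appendix
\begin{proposition}
\label{prop:phi}
The function $\varphi_T$ is finite, positive, and continuous, and $\varphi_T\to\varphi$ as $T\to\infty$. For every $t$ and $\epsilon>0$, some pair $(j,\lambda)$ with $\lambda$ bounded attains $\varphi_T$ to within $\epsilon$ throughout a neighborhood of $t$.
\end{proposition}
\begin{proof}
The zero design shows finiteness. Suppose that the nonzero coefficients $\rho_k,\gamma_{kl}$ at $t$ and $t'$ agree to within a factor $1+\epsilon$. The experiment at $t'$ with design $(1+\epsilon)\lambda$ can be thinned to the experiment at $t$ with design $\lambda$. Its objective in \eqref{eq:Phi} is thus larger by at most a factor $1+\epsilon$. This proves continuity. The risks are also continuous in $\lambda\in L^1([0,jT])$, so designs may be taken bounded, and the last claim follows.

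For positivity, note that
\[
\int_{\mathbb R}\Big((v+s)_+^{(\kappa-1)/2}-v_+^{(\kappa-1)/2}\Big)^2dv=C|s|^\kappa.
\]
Draw one of the $j$ intervals at random, and then two independent uniform parameters in it. The mean squared Hellinger distance between the two Poisson laws is at most $C_T|\lambda|/j$. If $|\lambda|/j$ is small, the risk is therefore at least half of its value without data. Otherwise the mass term in \eqref{eq:Phi} is bounded below.

Finally, cover $j$ consecutive intervals of length $T'$ by $\lceil jT'/T\rceil$ intervals of length $T$. All but at most $j$ of the latter lie inside one of the former. The risk is superadditive over disjoint subintervals, and each exceptional interval has risk at most $T^{1+r}$. Hence $\varphi_T\le\varphi_{T'}+CT^{1+r}/T'$, which proves convergence to the supremum.
\end{proof}

\begin{proposition}
\label{prop:table}
Inequality \eqref{eq:star} holds for all $Z\ge Z_0$.
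\end{proposition}
\begin{proof}
Write $g=S_0-1/(Z\mu)$ and $\chi=\mu^2+2/\mu-3$. Since $\chi\ge0$, only $1.8\le Z\le2.31$ needs attention. There $\mu\ge1.119$ and $\mu$ increases, so $\chi$ increases. Also $J'\le1.7$, and
\[
g'=-\frac{\mu-\mu^{-2}}Z+\frac{J'}2\Big(\frac1Z+\frac1{(Z\mu)^2}-\frac1{\sqrt{3-J}}\Big)\le-\frac{0.32}{2.31}+\frac{1.7}2\,(0.13)<0.
\]
It therefore suffices to check $J'g\le\chi$ at the left end of each of the eight linear pieces. In the table, $g$ is rounded up and $\chi$ is rounded down.
\[
\begin{array}{c|cccccccc}
Z&1.8&1.9&2&2.05&2.1&2.15&2.2&2.25\\\hline
J'&.12&.24&.42&.54&.72&.94&1.24&101/60\\
g&.3098&.2904&.2666&.2529&.2377&.2209&.2019&.1801\\
\chi&.0397&.0706&.1133&.1407&.1725&.2098&.2538&.3062
\end{array}
\]
In every column, $J'g<\chi$.
\end{proof}
\end{document}
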